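\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[LDP for Matrix Diffusions]{Large Deviation Principle for the Spectrum of Matrix Diffusions}
\author{Claude}
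\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a sample path large deviation principle, at speed $N$, for operator norms and spectra of systems of $N\times N$ matrix stochastic differential equations with polynomial coefficients. The rate function is the least energy of an adapted Hilbert--Schmidt control of the corresponding free equation. This covers multi-matrix Langevin dynamics without convexity, and it gives the large deviations of the outliers and the upper tail of the spectral radius for every non-normal polynomial in GUE or complex Ginibre matrices.
\end{abstract}

\maketitle

\textrm{R\'esum\'e: }\textit{On \'etablit un principe de grandes d\'eviations \`a vitesse $N$ pour le spectre des diffusions matricielles. La fonction de taux est donn\'ee par un probl\`eme de contr\^ole du mouvement brownien libre.}

\section{Introduction}

We find the exponential rate of the probability that the solution of a system of stochastic differential equations for large matrices has eigenvalues away from its limiting spectrum. The coefficients are non-commutative polynomials, the noise may be multiplicative and the matrices need not be normal.

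Absence of outliers is known for polynomials in GUE matrices \cite{HT,Ma}, for convex models \cite{GS} and for Brownian motions on $U(N)$ and $GL(N)$ \cite{CDK,BCC}. Their large deviations go back to \cite{BDG} for one Gaussian matrix. At the level of paths, Donati-Martin and Ma\"ida \cite{DM} treated one Hermitian Brownian motion, whose eigenvalues solve a closed system. There is no such system for several interacting matrices. For several matrices the closest results are static: Austin \cite{Au} treats polynomials in Haar unitaries, and Guionnet, Husson and Reker \cite{GHR} treat self-adjoint polynomials in GOE or GUE matrices. In the non-normal case the spectral radius has been studied for elliptic Ginibre matrices \cite{BLO} and for independent entries \cite{Han}; the upper tail problem for more general non-Hermitian ensembles is described in \cite{BLO} as largely open.

We first prove an analogue of Schilder's theorem for operator norms (Theorem~\ref{Schilder}). The Cameron--Martin space is replaced by a space of adapted Hilbert--Schmidt perturbations of free Brownian motion. From it we derive a Freidlin--Wentzell theorem for matrix diffusions (Theorem~\ref{FW}), and check its hypothesis for affine equations and for Langevin dynamics. The last section settles the upper tail problem for all non-normal polynomials in such diffusions (Theorem~\ref{Outliers}). Our rate functions are given by a control problem, which we do not solve in closed form.

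The starting point is the Bou\'e--Dupuis formula. It has been applied to matrices at speed $N^2$ in \cite{Da,GJNP}, following the bounds of \cite{BCG}, and to tail bounds in \cite{DJ}. At speed $N$ the controls are almost of finite rank, and this allows us to identify all their limits.

\subsection{Hermitian and Free Brownian Motion}

We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_2$ for the unnormalized Hilbert--Schmidt norm and $\tr=N^{-1}\mathrm{Tr}$. For tuples, $\|y\|=\max_i\|y_i\|$ and $\|h\|_2^2=\sum_i\|h_i\|_2^2$. Let $W=(W_1,\dots,W_d)$ be $N^{-1/2}$ times a standard Brownian motion on $[0,1]$ in the Euclidean space of $d$-tuples of Hermitian $N\times N$ matrices with norm $\|\cdot\|_2$. Its augmented filtration is $(\cG_t)$. The index $N$ is mostly omitted, and polynomials are non-commutative $*$-polynomials.

\textbf{Assumption:} $A=A^N$ is a finite, possibly empty, tuple of deterministic matrices. There is a unital $C^*$-algebra $\cA_0$ with a faithful tracial state $\tau$, generated by a tuple $a$, such that $\tr P(A)\to\tau(P(a))$ and $\|P(A)\|\to\|P(a)\|$ for every polynomial $P$.

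Let $(\cA,\tau)$ be the reduced free product of $\cA_0$ with the $C^*$-algebra of a free Brownian motion $s=(s_1,\dots,s_d)$, see \cite{VDN,BS}. Let $\cA_t$ be generated by $a$ and $s(u)$, $u\le t$, and let $E_t:\cA\to\cA_t$ be the trace preserving conditional expectation.

Denote by $\cP$ the algebra of polynomials in $A$ and the $W_i(u)$ with $u$ dyadic, and by $\cP_t$ the subalgebra using only $u\le t$. For $P\in\cP$ we write $P^N$ for the random matrix and simply $P$ for its value at $(a,s)$. By Male's theorem \cite[Thm 1.6]{Ma},
\begin{equation}\label{strong}
\tr P^N\to\tau(P),\qquad \|P^N\|\to\|P\|\qquad\text{in probability.}
\end{equation}
Moreover, every moment of $\|P^N\|$ is bounded in $N$.

\subsection{Controls}

Set $\cH=L^2(\cA,\tau)\otimes\ell^2$ and $\cH_t=L^2(\cA_t,\tau)\otimes\ell^2$. The algebra $\cA$ acts on $\cH$ by left multiplication. When $A$ is empty, $\cH_t$ is a countable sum of copies of the full Fock space over $L^2([0,t];\C^d)$. Note that
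\begin{equation}\label{markov}
\langle\xi,x\eta\rangle=\langle\xi,E_t(x)\eta\rangle,\qquad \xi,\eta\in\cH_t,\ x\in\cA.
\end{equation}
Let $\cB_t$ be the $C^*$-algebra generated by $\cA_t$ and the compact operators on $\cH$ with range in $\cH_t$ that vanish on $\cH_t^\perp$.

\begin{definition}
A control is a measurable map $h$ from $[0,1]$ to $d$-tuples of self-adjoint Hilbert--Schmidt operators on $\cH$, such that each $h_i(t)$ has range in $\cH_t$ and
\[
\cE(h)=\frac12\int_0^1\|h(t)\|_2^2\,dt<\infty .
\]
We put $s^h(t)=s(t)+\int_0^th(u)\,du$. If $\Psi$ maps controls into a metric space, the least energy function of $\Psi$ is
\[
I_\Psi(z)=\lim_{\eps\downarrow0}\ \inf\{\cE(h):\dist(\Psi(h),z)<\eps\}.
\]
\end{definition}

Thus $I_\Psi$ is the lower semicontinuous envelope of $z\mapsto\inf\{\cE(h):\Psi(h)=z\}$. The two functions have the same infimum over every open set.

\subsection{Matrix Diffusions}

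For $\sigma=\sum_lp_l\otimes p_l'$ write $\sigma\sharp Z=\sum_lp_lZp_l'$, and let $|\sigma|$ be the infimum of $\sum_l\|p_l\|\|p_l'\|$ over all such representations with factors in the algebra under consideration. For an $m\times d$ array, $(\sigma\sharp Z)_j=\sum_i\sigma_{ji}\sharp Z_i$ and $|\sigma|=\sum_{j,i}|\sigma_{ji}|$. We study the It\^o equation
\begin{equation}\label{sde}
dY_t=b(Y_t)\,dt+\sigma(Y_t)\sharp dW_t
\end{equation}
for an $m$-tuple of complex matrices. The entries of $b$, and the tensor factors of the entries of $\sigma$, are polynomials in $(A,Y_t)$. The entries of $Y_0$ are polynomials in $A$. Replacing $A$ by $a$ gives the controlled free equation
\begin{equation}\label{fsde}
y_t=y_0+\int_0^tb(y_u)\,du+\int_0^t\sigma(y_u)\sharp ds(u)+\int_0^t\sigma(y_u)\sharp h(u)\,du,\qquad y_t\in\cB_t^m .
\end{equation}
Its stochastic integral is constructed in Section~\ref{SecFW}.

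Let $(P_l)_{l\ge1}$ list the polynomials with coefficients in $\mathbb{Q}+i\mathbb{Q}$ in $A$ and in finitely many, say $n_l$, copies of an $m$-tuple. To a continuous path $Y$ in any unital $C^*$-algebra, with a given value of $A$, we attach
\[
\Theta(Y)=\Big((t_1,\dots,t_{n_l})\mapsto\|P_l(A,Y_{t_1},\dots,Y_{t_{n_l}})\|\Big)_{l\ge1}\in\cX=\prod_{l\ge1}C([0,1]^{n_l}).
\]
The space $\cX$ is Polish for the metric $\sum_l2^{-l}\min(1,\sup|\phi_l-\phi_l'|)$. All large deviation principles below have speed $N$.

\section{Adapted Vectors and Finite Rank Perturbations}

We begin with a matrix version of (\ref{markov}). It holds for all vectors which depend only on the past, including eigenvectors of past matrices.

\begin{lemma}\label{Iso}
Let $t$ be dyadic and $P\in\cP$. There is $E_tP\in\cP_t$, whose value in $\cA$ is $E_t(P)$, such that
\[
\langle\xi,(P^N-(E_tP)^N)\eta\rangle\to0\quad\text{in probability}
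\]
for all $\cG_t$-measurable vectors $\xi,\eta\in\C^N$ whose norms are bounded by a constant independent of $N$.
\end{lemma}

\begin{proof}
We may assume that $P$ is a word in the letters of $\cP_t$ and in increments of the $W_i$ over disjoint intervals after $t$. These increments are independent GUE matrices, independent of $\cG_t$. We use induction on the number of their occurrences. If there is none, take $E_tP=P$. Otherwise $P=BZQ$, where $B\in\cP_t$ and $Z$ is an increment over an interval of length $v$. Put
\[
E_tP=v\sum_{Q=Q_1ZQ_2}\tau(Q_1)\,E_t(BQ_2).
\]
For $c\in\cA_t$, the Schwinger--Dyson identity for a free semicircular variable gives $\tau(cBZQ)=v\sum\tau(Q_1)\tau(cBQ_2)$. So $E_tP$ has the right value in $\cA$. Gaussian integration by parts gives
\[
\E\big[\langle\xi,P^N\eta\rangle\,\big|\,\cG_t\big]=v\sum_{Q=Q_1ZQ_2}\E\big[\tr(Q_1^N)\,\langle\xi,(BQ_2)^N\eta\rangle\,\big|\,\cG_t\big].
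\]
By (\ref{strong}), the induction hypothesis and the moment bounds, the right side is $\langle\xi,(E_tP)^N\eta\rangle+o(1)$ in $L^1$. Finally, the gradient of $\langle\xi,P^N\eta\rangle$ in the increments has $\|\cdot\|_2$-norm bounded by a polynomial in the operator norms of the letters. By the Gaussian Poincar\'e inequality the conditional variance has mean $O(1/N)$.
\end{proof}

The next lemma says that the norm of a finite rank perturbation is determined by the moments of its vectors. For related uses of this principle see \cite{BBC,Au}.

\begin{lemma}\label{Norms}
Let $\pi_n$ be unital $*$-representations of $\cP$ on Hilbert spaces $\cK_n$ with $\|\pi_n(P)\|\to\|P\|$ for all $P\in\cP$. Let $v_1^n,\dots,v_r^n\in\cK_n$ be such that
\[
\mu_{\alpha\beta}(P)=\lim_n\langle v^n_\alpha,\pi_n(P)v^n_\beta\rangle
\]
exists for all $P,\alpha,\beta$. Let $Q_n$ be a fixed polynomial expression $Q$ in finitely many $\pi_n(P)$ and the rank one operators $v^n_\alpha(v^n_\beta)^*$. Then $\lim_n\|Q_n\|$ exists and depends only on $Q$ and $\mu$.
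\end{lemma}

\begin{proof}
Take the Hilbert space ultraproduct $\cK$ along a free ultrafilter. It carries a faithful representation $\pi$ of $\cA$, vectors $v_\alpha$ with moments $\mu$, and the operator $Q$, whose norm is the ultralimit of $\|Q_n\|$. The closed span $\cK'$ of the spaces $\pi(\cA)v_\alpha$ reduces $Q$, and $Q|_{\cK'}$ is determined by $\mu$ up to unitary equivalence. Let $Q_0\in\cA$ be obtained by replacing the rank one operators by $0$. Then $Q=\pi(Q_0)$ on the complement of $\cK'$. It suffices to prove $\|Q\|\ge\|Q_0\|$, for then $\|Q\|=\max(\|Q|_{\cK'}\|,\|Q_0\|)$ for every ultrafilter.

The algebra $\pi(\cA)$ contains no non-zero compact operator. Otherwise $\cA$ would contain a projection $p\ne0$ with $p\cA p$ finite dimensional. The finite von Neumann algebra generated by $\cA$ on $L^2(\cA,\tau)$ would then have a matrix algebra as a direct summand, which is impossible because the law of $s_1(1)$ has no atom. Hence $\pi(\cA)$ embeds isometrically in the Calkin algebra. As $Q-\pi(Q_0)$ has finite rank, $\|Q\|\ge\|Q_0\|$.
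\end{proof}

For dyadic $t$, let $\cB_t^\circ$ be the algebra generated by $\cP_t$ and the operators $\Omega_\alpha\Omega_\beta^*$, where $\Omega_\alpha=1\otimes e_\alpha$ and $(e_\alpha)$ is the standard basis of $\ell^2$. It is dense in $\cB_t$. Choose deterministic $\Omega_\alpha^N\in\C^N$ with
\[
\langle\Omega^N_\alpha,P(A)\Omega^N_\beta\rangle\to\delta_{\alpha\beta}\,\tau(P(a))\qquad\text{for all }\alpha,\beta\text{ and }P\in\cP_0 .
\]
They exist by Chebyshev's inequality for independent Gaussian vectors and a diagonal argument. Substituting $(A,W,\Omega^N)$ in an expression for $T\in\cB_t^\circ$ gives a $\cG_t$-measurable matrix $T^N$.

\begin{corollary}\label{Model}
In probability, $\langle\Omega^N_\alpha,P^N\Omega^N_\beta\rangle\to\delta_{\alpha\beta}\tau(P)$ for $P\in\cP$, and $\|T^N\|\to\|T\|$ for $T\in\cB_1^\circ$.
\end{corollary}

\begin{proof}
The first claim is Lemma~\ref{Iso} with $t=0$. Every subsequence has a further one along which this claim and (\ref{strong}) hold almost surely for all $P$. Now apply Lemma~\ref{Norms} to the matrices and to the constant sequence $(\cH,\Omega_\alpha)$.
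\end{proof}

Conversely, (\ref{markov}) is the only constraint on limits of adapted vectors.

\begin{lemma}\label{Fock}
Let $\pi$ be a unital representation of $\cA$ on a Hilbert space $\cK$, let $t_1<\dots<t_J$, and let $V_1,\dots,V_J$ be finite families of vectors in $\cK$. Suppose that for every $j$,
\begin{equation}\label{hyp}
\langle v,\pi(x)w\rangle=\langle v,\pi(E_{t_j}x)w\rangle,\qquad x\in\cA,\quad v,w\in V_1\cup\dots\cup V_j .
\end{equation}
Then there are vectors $v^n\in\cH_{t_j}$, for $v\in V_j$ and $j\le J$, such that $\langle v^n,xw^n\rangle\to\langle v,\pi(x)w\rangle$ for all $x\in\cA$ and all $v,w$.
\end{lemma}

\begin{proof}
Let $\cK_j$ be the closed span of $\pi(\cA_{t_j})(V_1\cup\dots\cup V_j)$, and $\cK_0=0$. Since $E_{t_j}$ is an $\cA_{t_j}$-bimodule map, (\ref{hyp}) extends to $v,w\in\cK_j$. Let $\cL_j$ be the orthogonal complement of $\pi(\cA_{t_j})\cK_{j-1}$ in $\cK_j$. By induction, $\cK_j$ is the closed span of the $\pi(\cA_{t_j})\cL_i$ with $i\le j$. If $\xi\in\cL_i$, $\eta\in\cL_j$ and $i<j$, then
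\begin{equation}\label{orth}
\langle\xi,\pi(x)\eta\rangle=\langle\pi(E_{t_j}x)^*\xi,\eta\rangle=0,\qquad x\in\cA .
\end{equation}
Each $v\in V_j$ is therefore a norm limit of finite sums $\sum_{i\le j}\sum_\beta\pi(x_{i\beta})\xi_{i\beta}$ with $x_{i\beta}\in\cA_{t_j}$ and $\xi_{i\beta}\in\cL_i$. As $\cA$ is separable, a diagonal argument reduces us to approximating the moments of finitely many vectors $\xi_{i\beta}\in\cL_i$, $\beta\le k$, by those of vectors in $\cH_{t_i}$.

Fix $i$. The formula $(x_{\beta\gamma})\mapsto\sum_{\beta,\gamma}\langle\xi_{i\beta},\pi(x_{\beta\gamma})\xi_{i\gamma}\rangle$ defines a positive functional on $M_k(\cA_{t_i})$, and this algebra acts faithfully on $L^2(\cA_{t_i})^k$. Every state of a $C^*$-algebra is a weak$^*$ limit of convex combinations of vector states of a given faithful representation \cite[\S3.4]{Di}. So there are $\xi^n_{i\beta}\in\cH_{t_i}$ with
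\[
\langle\xi^n_{i\beta},x\xi^n_{i\gamma}\rangle\to\langle\xi_{i\beta},\pi(x)\xi_{i\gamma}\rangle,\qquad x\in\cA_{t_i}.
\]
By (\ref{markov}) and (\ref{hyp}) this extends to all $x\in\cA$. Using mutually orthogonal subspaces of $\ell^2$ for different $i$ reproduces (\ref{orth}).
\end{proof}

\section{Large Deviation Results for $W$}

Fix $\delta=2^{-n}$. Consider polynomials in $A$ and in self-adjoint letters $X_i(t)$, $t\in\{\delta,2\delta,\dots,1\}$. Let $\mathcal{N}_\delta$ be the space of $C^*$-seminorms on this algebra, with the topology of pointwise convergence. For a function $G$ on $\mathcal{N}_\delta$ and a path $X$ of matrices or operators, $G(X)$ is the value of $G$ at the seminorm $P\mapsto\|P(A,X)\|$. The seminorms which are at most $R$ on the letters form a compact set. Hence a continuous $G$ is uniformly continuous in $X$ for the operator norm on bounded sets, uniformly over all $C^*$-algebras.

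\begin{theorem}\label{Schilder}
For every bounded continuous function $G$ on $\mathcal{N}_\delta$,
\[
\lim_{N\to\infty}-\frac1N\log\E\,e^{-NG(W)}=\inf_h\big\{G(s^h)+\cE(h)\big\}.
\]
\end{theorem}

\begin{proof}
Call the right side $\Lambda$. After scaling by $\sqrt N$, the Bou\'e--Dupuis formula \cite{BD} reads
\begin{equation}\label{BD}
-\frac1N\log\E\,e^{-NG(W)}=\inf_H\E\big[G(W+k)+\cE(H)\big],\qquad k(t)=\int_0^tH(u)\,du .
\end{equation}
Here $H$ runs over the progressively measurable $d$-tuples of Hermitian matrices for which $\cE(H)=\frac12\int_0^1\|H\|_2^2$ has finite mean.

\emph{Upper bound.} Consider controls which are constant on each interval $(t_j,t_{j+1}]$ of a dyadic partition, with entries of the form $\sum\pm vv^*$, each $v$ being a finite sum of vectors $P\Omega_\alpha$ with $P\in\cP_{t_j}$. They are dense among all controls for the norm $\cE^{1/2}$: replace $h$ on each interval by its mean over the preceding one, and approximate that mean. So it is enough to consider such an $h$. Substituting $(A,W,\Omega^N)$ gives an admissible $H$. By Corollary~\ref{Model}, $G(W+k)\to G(s^h)$ in probability. The energy is a polynomial in the scalar products of the vectors $v$, so $\cE(H)\to\cE(h)$ in probability, and in $L^1$ by the moment bounds. Thus the upper limit of (\ref{BD}) is at most $\Lambda$.

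\emph{Lower bound.} Let $H=H^N$ be any admissible sequence and let $\eps>0$. As $G+\cE$ is bounded below, it suffices to show that the event
\[
\mathsf{B}_N=\{G(W+k)+\cE(H)<\Lambda-2\eps\}
\]
has probability tending to $0$. Since $\Lambda\le\sup|G|$, on $\mathsf{B}_N$ we have $\cE(H)\le K:=2\sup|G|$.

Let $\kappa=1/J\le\delta$ be a negative power of $2$, put $t_j=j\kappa$, and let $\Delta_j=k(t_j)-k(t_{j-1})$. By the Cauchy--Schwarz inequality,
\[
\sum_j\|\Delta_j\|_2^2\le2\kappa\,\cE(H).
\]
Set $\Delta_j'=0$ if $\|\Delta_j\|_2^2>2\kappa K$. Otherwise obtain $\Delta'_j$ by removing from each entry of $\Delta_j$ the eigenvalues of modulus at most $\kappa^2$. The entries of $\Delta_j'$ have rank at most $r=\lceil2K\kappa^{-3}\rceil$. Padding with zero vectors, we write each of them as
\begin{equation}\label{rank}
\sum_{\alpha\le r}v_\alpha v_\alpha^*-\sum_{r<\alpha\le2r}v_\alpha v_\alpha^*
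\end{equation}
with uniformly bounded $\cG_{t_j}$-measurable vectors. Let $V_j$ be the family of all these vectors.

Put $k'(t_l)=\sum_{j<l}\Delta'_j$; note the delay by one step. On $\mathsf{B}_N$,
\[
\|k(t_l)\|\le\sqrt{2K},\qquad\|k(t_l)-k'(t_l)\|\le\sqrt{2\kappa K}+\kappa .
\]
With probability tending to $1$, $\|W(t)\|\le3$ at all multiples of $\delta$. By uniform continuity we can fix $\kappa$, independent of $N$, such that on $\mathsf{B}_N$, outside an event of vanishing probability,
\begin{equation}\label{bad}
G(W+k')+\frac1{2\kappa}\sum_{j<J}\|\Delta_j'\|_2^2<\Lambda-\eps .
\end{equation}

Suppose that $\PP(\mathsf{B}_N)$ stays away from $0$ along a subsequence. Apply Lemma~\ref{Iso} at each $t_j$ to all words and all pairs of vectors in $V_1\cup\dots\cup V_j$. Together with (\ref{strong}) for rational coefficients, this gives countably many convergences in probability. By a diagonal argument we can pick one sample point for each $N$ in a subsequence, satisfying (\ref{bad}), along which all these convergences hold. Passing to a further subsequence, all moments $\langle v,P^Nw\rangle$ converge.

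The ultraproduct of these data is a representation of $\cA$ with families $V_j$ satisfying (\ref{hyp}), first for polynomials and then by density. Take the vectors $v^n\in\cH_{t_j}$ of Lemma~\ref{Fock} and form $\Delta^n_j$ from them by (\ref{rank}). Define
\[
h^n=0\ \text{ on }[0,t_1],\qquad h^n=\Delta^n_j/\kappa\ \text{ on }(t_j,t_{j+1}],\quad1\le j<J .
\]
This is a control, and $s^{h^n}(t_l)=s(t_l)+\sum_{j<l}\Delta_j^n$. By Lemma~\ref{Norms}, the seminorms of $s^{h^n}$ and of $W+k'$ have the same limit in $\mathcal{N}_\delta$. The energy $\cE(h^n)$ and the second term in (\ref{bad}) are the same polynomial in the scalar products of the vectors. Hence
\[
\Lambda\le\lim_n\big\{G(s^{h^n})+\cE(h^n)\big\}\le\Lambda-\eps,
\]
a contradiction.
\end{proof}

\section{Large Deviation Results for $Y$}\label{SecFW}

We pass from $W$ to $Y$ through the Euler scheme. To show that it is an exponentially good approximation we use the device of Friz and Victoir \cite[Section 3]{FV}: moments of order $p$ grow like $\sqrt p$, and Markov's inequality is applied with $p$ equal to the speed.

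\begin{lemma}\label{BDG}
There is $C=C(m,d)$ such that, for $N\ge2$ and every bounded progressively measurable integrand $\sigma$,
\[
\Big\|\sup_{t'\le t}\Big\|\int_0^{t'}\sigma_u\sharp dW_u\Big\|\Big\|_{L^N}\le C\Big(\int_0^t\big\||\sigma_u|\big\|_{L^N}^2\,du\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
We may take $m=d=1$. Let $M$ be the integral and let $\xi,\eta$ be unit vectors. Since $|\langle\xi,(\sigma\sharp Z)\eta\rangle|\le|\sigma|\|Z\|_2$, the real and imaginary parts of $\langle\xi,M\eta\rangle$ have quadratic variation at most $N^{-1}\int|\sigma_u|^2du$. The constant in the Burkholder--Davis--Gundy inequality for continuous martingales in $L^p$, $p\ge2$, is $O(\sqrt p)$ \cite{CK}. With $p=N$, and by Minkowski's inequality, $\sup|\langle\xi,M\eta\rangle|$ satisfies the stated bound. The unit sphere of $\C^N$ has a $1/4$-net with at most $9^{2N}$ points, and $\|M\|\le2\max|\langle\xi,M\eta\rangle|$ over pairs in the net. Taking this maximum costs a factor $2(9^{4N})^{1/N}=2\cdot9^4$ in $L^N$.
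\end{proof}

For integrands in $\cA_t$ the next inequality is due to Biane and Speicher \cite{BS}. We need it for the larger algebras $\cB_t$.

\begin{corollary}\label{FreeBDG}
If $t_0<t_1<\dots<t_J$ are dyadic and $\sigma_j$ has tensor factors in $\cB_{t_j}$, then
\[
\Big\|\sum_j\sigma_j\sharp\big(s(t_{j+1})-s(t_j)\big)\Big\|\le2C\Big(\sum_j|\sigma_j|^2(t_{j+1}-t_j)\Big)^{1/2}.
\]
\end{corollary}

\begin{proof}
By density we may assume that $\sigma_j$ is represented with factors in $\cB^\circ_{t_j}$ and $\sum\|p\|\|p'\|<|\sigma_j|+\eps$. Form $\sigma_j^N$, and replace it by $0$ on the $\cG_{t_j}$-measurable event $\sum\|p^N\|\|p'^N\|>|\sigma_j|+\eps$. By Corollary~\ref{Model} these events have vanishing probability, and the norm of the matrix sum converges in probability to the left side. By Lemma~\ref{BDG} and Markov's inequality, this norm exceeds $2C(\sum_j(|\sigma_j|+\eps)^2(t_{j+1}-t_j))^{1/2}$ with probability at most $2^{-N}$. Let $N\to\infty$ and then $\eps\to0$.
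\end{proof}

Consequently, for continuous integrands adapted to $(\cB_t)$, dyadic Riemann sums converge in norm. They define a continuous adapted process $\int_0^t\sigma_u\sharp ds(u)$ of norm at most $2C(\int_0^t|\sigma_u|^2du)^{1/2}$.

For $R>\|y_0\|$, let $b_R$ and $\sigma_R$ be $b$ and $\sigma$ multiplied by the scalar $\min(1,(R+1-\|y\|)^+)$. They are bounded and Lipschitz, with constants that do not depend on the $C^*$-algebra. By Picard iteration, (\ref{sde}) and (\ref{fsde}) with these coefficients have unique solutions $Y^R$ and $y^{h,R}$. For (\ref{fsde}) we use Corollary~\ref{FreeBDG} and
\begin{equation}\label{CS}
\Big\|\int_0^t\sigma_u\sharp h(u)\,du\Big\|^2\le2\cE(h)\int_0^t|\sigma_u|^2\,du .
\end{equation}
By uniqueness, both solutions stay in the ball of radius $R+1$ (for large $N$), and they solve the original equations until their norm exceeds $R$.

For a path $X$ with $X(0)=0$, let $z^\delta(X)$ be the linear interpolation of the sequence which starts at the initial condition and satisfies
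\[
z_{(j+1)\delta}=z_{j\delta}+b_R(z_{j\delta})\,\delta+\sigma_R(z_{j\delta})\sharp\big(X((j+1)\delta)-X(j\delta)\big).
\]
By induction, $z_{j\delta}$ is a polynomial of bounded degree in $(A,X)$ whose coefficients are continuous functions on $\mathcal{N}_\delta$. Hence $X\mapsto\Theta(z^\delta(X))$ is a continuous map from $\mathcal{N}_\delta$ to $\cX$.

\begin{lemma}\label{Euler}
For every $\eta>0$,
\begin{equation}\label{expgood}
\lim_{\delta\to0}\limsup_{N\to\infty}\frac1N\log\PP\Big(\sup_t\|Y^R_t-z^\delta(W)_t\|>\eta\Big)=-\infty .
\end{equation}
For every $K$ there is $C_{R,K}$ such that, whenever $\cE(h)\le K$,
\begin{gather*}
\sup_t\|y^{h,R}_t-z^\delta(s^h)_t\|\le C_{R,K}\sqrt\delta,\qquad
\|y^{h,R}_t-y^{h,R}_u\|\le C_{R,K}|t-u|^{1/2},\\
\sup_t\|y_t^{h,R}-y_t^{0,R}\|\le C_{R,K}\,\cE(h)^{1/2}.
\end{gather*}
\end{lemma}

\begin{proof}
Let $\bar Y$ solve the truncated equation with coefficients frozen at the last multiple of $\delta$. It agrees with $z^\delta(W)$ at these times. By Lemma~\ref{BDG}, the oscillation of $\bar Y$ over one step has $L^N$-norm at most $C_R\sqrt\delta$. By the same lemma,
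\[
f(t)=\big\|\sup_{u\le t}\|Y^R_u-\bar Y_u\|\big\|^2_{L^N}\quad\text{satisfies}\quad f(t)\le C_R\int_0^t(f(u)+\delta)\,du ,
\]
so $f(1)\le C_R\delta$ by Gronwall's lemma. The largest of the $1/\delta$ oscillations has $L^N$-norm at most $C_R\,\delta^{-1/N}\sqrt\delta$. For large $N$ it follows that
\[
\big\|\sup_t\|Y^R_t-z^\delta(W)_t\|\big\|_{L^N}\le C_R\sqrt\delta .
\]
The probability in (\ref{expgood}) is therefore at most $(C_R\sqrt\delta/\eta)^N$.

The first bound for $y^{h,R}$ follows from the same Gronwall argument, with Corollary~\ref{FreeBDG} and (\ref{CS}) in place of Lemma~\ref{BDG}. These two inequalities and the boundedness of the coefficients give the second bound. The third is Gronwall's lemma again, the control term having norm at most $C_R\,\cE(h)^{1/2}$.
\end{proof}

The energy needed to leave the ball of radius $R$ is
\[
V(R)=\inf\big\{\cE(h):\sup_t\|y^{h,R}_t\|>R\big\}.
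\]
For $\|y_0\|<r\le R$, the path $y^{h,R}$ leaves the ball of radius $r$ if and only if $y^{h,r}$ does. In particular $V$ is non-decreasing. If $\cE(h)<V(R)$ for some $R$, then $y^h=y^{h,R}$ solves (\ref{fsde}) on $[0,1]$. If $Y$ explodes before time $1$, we put $\sup_t\|Y_t\|=\infty$ and otherwise use the constant path $Y_0$ in its place.

\begin{theorem}\label{FW}
(i) For arbitrary polynomial coefficients and every $r>\|y_0\|$,
\begin{align*}
-V(r)&\le\liminf_{N\to\infty}\frac1N\log\PP\big(\sup_t\|Y_t\|>r\big)\\
&\le\limsup_{N\to\infty}\frac1N\log\PP\big(\sup_t\|Y_t\|\ge r\big)\le-V(r-).
\end{align*}
(ii) Assume that
\begin{equation}\label{NE}
V(R)\to\infty\quad\text{as }R\to\infty .
\end{equation}
Then $\Theta(Y)$ satisfies a large deviation principle in $\cX$. Its rate function $I$ is the least energy function of $h\mapsto\Theta(y^h)$. It is good and vanishes only at $\Theta(y^0)$.
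\end{theorem}

\begin{proof}
We first treat $Y^R$. Let $I_R$ be the least energy function of $h\mapsto\Theta(y^{h,R})$. By Lemma~\ref{Euler} and the Arzel\`a--Ascoli theorem, $\{\Theta(y^{h,R}):\cE(h)\le K\}$ is relatively compact, so $I_R$ is good. For a good rate function on a Polish space, the large deviation principle follows from the Laplace principle for bounded Lipschitz functions \cite[Cor.~1.2.5]{DE}. Let $F$ be such a function. We must show that
\begin{equation}\label{laplace}
-\frac1N\log\E\,e^{-NF(\Theta(Y^R))}\to\inf_h\big\{F(\Theta(y^{h,R}))+\cE(h)\big\},
\end{equation}
since the right side equals $\inf(F+I_R)$.

Theorem~\ref{Schilder} gives (\ref{laplace}) with $z^\delta(W)$ and $z^\delta(s^h)$ in place of the solutions. Given $\eps>0$, there is $\eta>0$ such that $F\circ\Theta$ changes by at most $\eps$ when a path bounded by $R+1$ is moved by at most $\eta$. For small $\delta$ and large $N$, the probability in (\ref{expgood}) is at most $e^{-N(2\sup|F|+1)}$. So the two left sides differ by at most $\eps+o(1)$. Only controls with $\cE(h)\le2\sup|F|$ matter in the two infima, so by Lemma~\ref{Euler} these differ by at most $\eps$ for small $\delta$. This proves (\ref{laplace}).

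For (i) take $R>r$. The events in question are the same for $Y$ and $Y^R$, and $\sup_t\|Y^R_t\|$ is a continuous function of $\Theta(Y^R)$. The infimum of $I_R$ over the open set where this function exceeds $r'\in(\|y_0\|,r]$ is $V(r')$. Use $r'=r$ for the lower bound and $r'\uparrow r$ for the upper bound.

For (ii), given $F$, choose $R$ with $V(R-)>2\sup|F|+1$. By (i), $Y=Y^R$ outside an event of probability at most $e^{-N(2\sup|F|+1)}$ for large $N$. Also $y^h=y^{h,R}$ for all controls that matter. So (\ref{laplace}) holds without truncation. As $y^h=y^{h,R}$ for $\cE(h)<V(R)$, the function $I$ is good, and the last bound of Lemma~\ref{Euler} identifies its zero set.
\end{proof}

We now turn norms into spectra. Let $\cX_0\subset\cX$ be the set of all $\Theta(Y)$, for continuous paths in arbitrary unital $C^*$-algebras. It is closed, as one sees by taking ultraproducts. Let $\mathfrak{K}$ be the space of non-empty compact subsets of $\C$ with the Hausdorff metric. For a polynomial $P$ and $T=P(A,Y_t)$, put $g(t,z)=\|(T-z)^{-1}\|^{-1}$, with $g=0$ on the spectrum. For $c\ge\|T-z\|^2$,
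\begin{equation}\label{g}
g(t,z)^2=c-\max\big(\|c-(T-z)^*(T-z)\|,\ \|c-(T-z)(T-z)^*\|\big).
\end{equation}
Also $g$ is $1$-Lipschitz in $z$. So $g$ is a continuous function of $\Theta(Y)\in\cX_0$, for uniform convergence on compact subsets of $[0,1]\times\C$.

We use the contraction principle in the following form \cite[Thm 4.2.1 and the remarks after it]{DZ}. Let $\Phi$ be a Borel map from a closed set carrying the laws of $\Theta(Y)$ into a metric space, continuous at every point where $I<\infty$. Then $\Phi(\Theta(Y))$ satisfies a large deviation principle with good rate function $z\mapsto\inf\{I(\phi):\Phi(\phi)=z\}$. This is the least energy function of $h\mapsto\Phi(\Theta(y^h))$. Indeed, it is lower semicontinuous and at most $\cE(h)$ at $\Phi(\Theta(y^h))$, while every $\phi$ with $I(\phi)<\infty$ is a limit of points $\Theta(y^{h_n})$ with $\cE(h_n)\to I(\phi)$.

\begin{corollary}\label{Normal}
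Assume (\ref{NE}), and suppose that almost surely $P(A,Y_t)$ is normal for all $t$. Then $(\spec P(A,Y_t))_{t\le1}$ satisfies a large deviation principle in $C([0,1];\mathfrak{K})$. The good rate function is the least energy function of $h\mapsto(\spec P(a,y^h_t))_{t\le1}$. The same holds jointly for finitely many such polynomials.
\end{corollary}

\begin{proof}
Normality defines a closed subset of $\cX_0$ which carries the laws. On it $g(t,z)$ is the distance from $z$ to the spectrum, so the path of spectra is a continuous function.
\end{proof}

\section{LDP for Brownian Motions and Langevin Dynamics}

Condition (\ref{NE}) is deterministic. It says that $y^{h,R}$ is bounded uniformly in $R$ and in $\cE(h)\le K$, for every $K$. We verify it for two classes.

\begin{enumerate}
\item \emph{Affine equations.} Suppose that $b$, and each term $p\otimes p'$ of $\sigma$, has total degree at most one in $Y$. Then $\|b_R(y)\|+|\sigma_R(y)|\le L(1+\|y\|)$ with $L$ independent of $R$. Corollary~\ref{FreeBDG}, (\ref{CS}) and Gronwall's lemma give (\ref{NE}). Examples are $Y=W$, the Brownian motions
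\[
dU=iU\,dW_1-\tfrac12U\,dt,\qquad dG=2^{-1/2}G\,(dW_1+i\,dW_2)
\]
on $U(N)$ and $GL(N,\C)$, and any finite family of independent copies of these.

\item \emph{Confining drifts.} Let $p\ge1$, let $Y_0$ be Hermitian, and consider
\begin{equation}\label{langevin}
dY_i=dW_i-\big(Y_i^{2p-1}+Q_i(A,Y)\big)\,dt,\qquad i=1,\dots,d,
\end{equation}
where $Q_i$ has degree at most $2p-2$ in $Y$ and is self-adjoint for self-adjoint $Y$. Let $\cE(h)\le K$, so that $\|s^h\|\le2+\sqrt{2K}$. Until $y^{h,R}$ leaves the ball of radius $R$, the path $w=y^{h,R}-s^h$ is self-adjoint and continuously differentiable, with
\[
\|\dot w_i+w_i^{2p-1}\|\le C_K(1+\|w\|)^{2p-2}.
\]
By functional calculus, $\|w_i-\eps w_i^{2p-1}\|=\|w_i\|-\eps\|w_i\|^{2p-1}$ for small $\eps$. The upper right derivative of $\|w\|=\max_i\|w_i\|$ is thus at most
\[
-\|w\|^{2p-1}+C_K(1+\|w\|)^{2p-2},
\]
which is negative for large $\|w\|$. The resulting bound does not depend on $R$, and (\ref{NE}) follows.
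\end{enumerate}

\begin{corollary}\label{Examples}
Theorem~\ref{FW}(ii) and Corollary~\ref{Normal} hold for all affine equations and for (\ref{langevin}).
\end{corollary}

Equation (\ref{langevin}) contains the Langevin dynamics of every multi-matrix potential which is $\frac1{2p}\sum_iY_i^{2p}$ plus self-adjoint terms of lower degree. No convexity or smallness is required. For potentials that are not confining, Theorem~\ref{FW}(i) still gives the exponential rate of escape from a ball before time $1$, for all but countably many radii.

\begin{remark}
For $Y=W$ at time $1$, Theorem~\ref{FW} gives a joint large deviation principle for the norms of several polynomials in GUE matrices. This is the question left for future work after Corollary 1.3 of \cite{GHR}. It also expresses the GUE rate functions of that paper as least energies.
\end{remark}

\begin{remark}
The filtration $(\cH_t)$ matters already for the largest eigenvalue of one GUE matrix. The rate at $x=\theta+1/\theta$, $\theta>1$, is known to be $\int_2^x\sqrt{u^2-4}\,du=\frac{\theta^2}2-\frac1{2\theta^2}-2\log\theta$, see \cite{BDG,GHR}. Controls with range in $\cH_0$, which correspond to deterministic shifts, need energy at least $\theta^2/2$, which is larger. Without the adaptedness constraint the value would be $(x-2)^2/2$, which is smaller.
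\end{remark}

\section{LDP for Non-Normal Outliers}

The spectrum of a non-normal operator is not a continuous function on $\cX_0$. We show that its outer part is continuous wherever the rate is finite.

Assume (\ref{NE}), and fix $t\in[0,1]$ and an arbitrary polynomial $P$. Write $T^h=P(a,y^h_t)$. Let $\widehat S$ be the union of $\spec T^0$ and the bounded components of its complement. By (\ref{g}), each $\phi=\Theta(Y)\in\cX_0$ determines the spectrum of $P(A,Y_t)$, which we call $S(\phi)$.

\begin{lemma}\label{Discrete}
If $I(\phi)<\infty$, then every point of $S(\phi)\setminus\widehat S$ is isolated in $S(\phi)$.
\end{lemma}

\begin{proof}
Let $\Theta(y^{h_n})\to\phi$ with $\cE(h_n)\le K$. We claim that for every $\eps>0$ there is $r$ such that $T^h-T^0$ is within $\eps$ of an operator of rank at most $r$, whenever $\cE(h)\le K$.

Choose $R$ with $V(R-1)>K$. By Lemma~\ref{Euler}, for small $\delta$ the scheme $z^\delta(s^h)$ stays in the ball of radius $R$, so the truncation is inactive. Hence there is one polynomial $Q$, independent of $h$, such that $T^h$ is within $\eps/3$ of $Q(a,s^h(\delta),\dots,s^h(1))$. Each $\int_0^{j\delta}h_i$ has Hilbert--Schmidt norm at most $\sqrt{2K}$. So it is within $\eta$ of an operator of rank at most $2K/\eta^2$. For small $\eta$, substituting these operators changes $Q$ by at most $\eps/3$, and the result differs from $Q(a,s)$ by an operator of bounded rank. This proves the claim.

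Let $T$ be the ultraproduct of the $T^{h_n}$, acting on an ultrapower of $\cH$, and let $T'$ be the ultrapower of $T^0$. By (\ref{g}), $\spec T=S(\phi)$ and $\spec T'=\spec T^0$. By the claim, $T-T'$ is compact. On the connected open set $\C\setminus\widehat S$,
\[
T-z=(T'-z)\big(1+(T'-z)^{-1}(T-T')\big),
\]
and this operator is invertible for large $|z|$. The analytic Fredholm theorem shows that $\spec T$ is discrete in $\C\setminus\widehat S$.
\end{proof}

\begin{theorem}\label{Outliers}
Assume (\ref{NE}). For every polynomial $P$, the random set
\[
\spec P(A,Y_t)\cup\widehat S
\]
satisfies a large deviation principle in $\mathfrak{K}$. The good rate function is the least energy function of $h\mapsto\spec P(a,y^h_t)\cup\widehat S$. It vanishes only at $\widehat S$.
\end{theorem}

\begin{proof}
Let $\phi_n\to\phi$ in $\cX_0$, and let $g_n,g$ be the corresponding functions (\ref{g}) at time $t$. The spectra are uniformly bounded and $g_n\to g$ locally uniformly. So every neighbourhood of $S(\phi)$ eventually contains $S(\phi_n)$. In particular $\phi\mapsto S(\phi)\cup\widehat S$ is upper semicontinuous, hence Borel.

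To prove continuity when $I(\phi)<\infty$, it remains to show that every $z_0\in S(\phi)\setminus\widehat S$ is a limit of points of $S(\phi_n)$. By Lemma~\ref{Discrete}, $g>0$ on the boundary of every small closed disc $D$ centred at $z_0$. If $S(\phi_n)$ missed $D$ for infinitely many $n$, the maximum principle for the resolvent would give $g_n(z_0)\ge\min_{\partial D}g_n$ for these $n$. In the limit $g(z_0)>0$, which is false. The contraction principle and Theorem~\ref{FW}(ii) now give the result.
\end{proof}

Write $\rho$ for the spectral radius.

\begin{corollary}\label{Radius}
Assume (\ref{NE}) and put $J(x)=\inf\{\cE(h):\rho(P(a,y^h_t))>x\}$. For every $x>\rho(P(a,y^0_t))$ we have $J(x-)>0$ and
\begin{align*}
-J(x)&\le\liminf_{N\to\infty}\frac1N\log\PP\big(\rho(P(A,Y_t))>x\big)\\
&\le\limsup_{N\to\infty}\frac1N\log\PP\big(\rho(P(A,Y_t))\ge x\big)\le-J(x-).
\end{align*}
In particular the limit exists and equals $-J(x)$ for all but countably many such $x$. The same holds for the largest real part of an eigenvalue.
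\end{corollary}

\begin{proof}
The function $Z\mapsto\max_{z\in Z}|z|$ is continuous on $\mathfrak{K}$ and equals $\rho(T^0)$ at $\widehat S$. For $x'>\rho(T^0)$, the infimum of the rate function over the open set where it exceeds $x'$ is $J(x')$. This is positive, because the rate function is good and vanishes only at $\widehat S$. Take $x'=x$ for the lower bound and $x'\uparrow x$ for the upper bound. The argument for $\max_{z\in Z}\operatorname{Re}z$ is identical.
\end{proof}

By Corollary~\ref{Examples}, Theorem~\ref{Outliers} and Corollary~\ref{Radius} apply to every polynomial in independent GUE matrices, complex Ginibre matrices $2^{-1/2}(W_1(1)+iW_2(1))$ and the matrices $A$. They also apply to Brownian motion on $GL(N,\C)$ and to non-normal polynomials in the solution of (\ref{langevin}). They make no assertion about the eigenvalues inside $\widehat S$.

\begin{thebibliography}{99}

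\bibitem{Au} T. Austin, Annealed almost periodic entropy, preprint, 2025.

\bibitem{BCC} M. Banna, M. Capitaine, G. C\'ebron, Strong convergence of multiplicative Brownian motions on the general linear group, arXiv:2507.13922.

\bibitem{BBC} S. Belinschi, H. Bercovici, M. Capitaine, On the outlying eigenvalues of a polynomial in large independent random matrices, Int. Math. Res. Not. (2021).

\bibitem{BDG} G. Ben Arous, A. Dembo, A. Guionnet, Aging of spherical spin glasses, Probab. Theory Related Fields 120 (2001).

\bibitem{BCG} P. Biane, M. Capitaine, A. Guionnet, Large deviation bounds for matrix Brownian motion, Invent. Math. 152 (2003).

\bibitem{BS} P. Biane, R. Speicher, Stochastic calculus with respect to free Brownian motion and analysis on Wigner space, Probab. Theory Related Fields 112 (1998).

\bibitem{BD} M. Bou\'e, P. Dupuis, A variational representation for certain functionals of Brownian motion, Ann. Probab. 26 (1998).

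\bibitem{BLO} S.-S. Byun, Y.-W. Lee, S. Oh, Upper tail large deviations for extremal eigenvalues of the real, complex and symplectic elliptic Ginibre matrices, arXiv:2603.16339.

\bibitem{CK} E. Carlen, P. Kr\'ee, $L^p$ estimates on iterated stochastic integrals, Ann. Probab. 19 (1991).

\bibitem{CDK} B. Collins, A. Dahlqvist, T. Kemp, Strong convergence of unitary Brownian motion, arXiv:1502.06186.

\bibitem{Da} Y. Dabrowski, A Laplace principle for Hermitian Brownian motion and free entropy I: the convex functional case, arXiv:1604.06420.

\bibitem{DZ} A. Dembo, O. Zeitouni, Large Deviations Techniques and Applications, 2nd ed., Springer, 1998.

\bibitem{DJ} C.-P. Diez, D. Jekel, A tail bound for multi-matrix models with Lipschitz interaction, arXiv:2610.05660.

\bibitem{Di} J. Dixmier, $C^*$-Algebras, North-Holland, 1977.

\bibitem{DM} C. Donati-Martin, M. Ma\"ida, Large deviations for the largest eigenvalue of an Hermitian Brownian motion, arXiv:1102.2970.

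\bibitem{DE} P. Dupuis, R. Ellis, A Weak Convergence Approach to the Theory of Large Deviations, Wiley, 1997.

\bibitem{FV} P. Friz, N. Victoir, Large deviation principle for enhanced Gaussian processes, Ann. Inst. H. Poincar\'e Probab. Statist. 43 (2007).

\bibitem{GJNP} W. Gangbo, D. Jekel, K. Nam, A. Palmer, Large $n$-limit of matrix control problems and non-commutative controls, arXiv:2511.22804.

\bibitem{GHR} A. Guionnet, J. Husson, J. Reker, Large deviations for the largest eigenvalue of a polynomial in Gaussian matrices, arXiv:2610.25353.

\bibitem{GS} A. Guionnet, D. Shlyakhtenko, Free diffusions and matrix models with strictly convex interaction, Geom. Funct. Anal. 18 (2009).

\bibitem{HT} U. Haagerup, S. Thorbj{\o}rnsen, A new application of random matrices: $\mathrm{Ext}(C^*_{\mathrm{red}}(F_2))$ is not a group, Ann. of Math. 162 (2005).

\bibitem{Han} Y. Han, Large deviations of the spectral radius of iid subgaussian random matrices, arXiv:2610.05498.

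\bibitem{Ma} C. Male, The norm of polynomials in large random and deterministic matrices, Probab. Theory Related Fields 154 (2012).

\bibitem{VDN} D. Voiculescu, K. Dykema, A. Nica, Free Random Variables, Amer. Math. Soc., 1992.

\end{thebibliography}

\end{document}
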